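# Minimax two-sample tests for high-dimension, arbitrarily spiked models without distributional assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study two-sample tests for high-dimension, low-sample-size data whose errors are unrestricted in an unknown $k$-dimensional subspace and need only a covariance matrix outside it. The two error laws are either identical, or different and symmetric. We determine the exact asymptotic minimax power when $k$ is any fraction of the effective sample size $N$. It is
$$\Phi\Big\{\Big(1-\frac kN\Big)^2\frac{\|\mu_1-\mu_2\|^2}{(2\Psi)^{1/2}}-z_\alpha\Big\},$$
where $\Psi$ bounds the sum of the squared remaining eigenvalues of the covariance of the mean difference. One randomization test attains this value without knowing $k$, $\Psi$ or the error laws, and it keeps its level in every finite sample. No eigengap, fourth moment or independence structure among the coordinates is needed.

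## 1. Introduction

In high-dimension, low-sample-size (HDLSS) data, a few directions often carry most of the variation. Suppose that we observe independent $p$-vectors
$$x_{ij}=\mu_i+\varepsilon_{ij},\qquad \varepsilon_{ij}\sim P_i\qquad(i=1,2;\ j=1,\dots,n_i).$$
Put $\delta=\mu_1-\mu_2$ and $\rho=\|\delta\|$. We test
$$H_0:\delta=0\quad\text{vs.}\quad H_1:\delta\ne0 \tag{1.1}$$
at level $\alpha\in(0,1)$. We write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

The tests of Bai and Saranadasa (1996) and Chen and Qin (2010) are based on estimates of $\rho^2$. Large eigenvalues destroy both their normal calibration and their power. Wang and Xu (2022) repaired the calibration for arbitrary covariances.

Aoshima and Yata (2018) addressed the power. Under their strongly spiked eigenvalue (SSE) model they removed a fixed number of estimated components and reached the power available when these components are known. They assumed separated spikes, an upper bound on the spike sizes and product conditions on fourth moments. Wang and Xu (2018) studied a related projection test. Wang (2026) obtained the known-subspace power for shifts orthogonal to $o(N^{1/2})$ spikes. His results cover Gaussian data, and paired differences whose background has independent sub-Gaussian components, a bounded spectrum and bounded random scales.

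Other work regularizes Hotelling's statistic. Li et al. (2020) and Robinson and Latimer (2025) optimized ridge and nonlinear shrinkage in proportional dimension. Feng, Zhou and Wang (2026) treated elliptical laws with pervasive factors.

These results concern particular families of distributions, and most of them concern few spikes. In this paper we ask for the best power that *any* test can guarantee when the spikes are arbitrary in size and distribution, and their number is comparable with the sample size. The answer is
$$\Phi\big\{(1-k/N)^2\rho^2/(2\Psi)^{1/2}-z_\alpha\big\}. \tag{1.2}$$
For $k=o(N)$, this is the power of the best test for spherical normal errors with known variance. Thus heavy tails, dependent coordinates and $o(N)$ spikes together cost nothing. For larger $k$, the exact cost is the factor $(1-k/N)^2$.

**Remark 1.** The test does not estimate $k$ or the spiked eigenvectors. It weights all eigenvectors of a Gram matrix by the Hilbert transform of its spectrum. There is therefore no need to decide beforehand whether an SSE model holds.

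Section 2 defines the models, and Section 3 constructs the test. Section 4 gives its power and shows that (1.2) cannot be improved. Section 5 concludes. All proofs are in the appendices.

## 2. Models and Reduction

### 2.1. Arbitrarily Spiked Models

We assume one of two sampling models.

**(A-i)** $P_1=P_2$ is an arbitrary law. We put $N=n_1+n_2$, $n_0=n_1n_2/N$ and $n_2'=n_2$.

**(A-ii)** $P_1$ and $P_2$ are arbitrary laws symmetric about $0$, and $n_1\le n_2$. We put $N=n_0=n_1$. We divide the second sample into $n_1$ blocks whose sizes $b_j$ differ by at most one, and put $1/n_2'=n_1^{-2}\sum_j1/b_j$.

Under (A-ii), $n_2'=n_2$ if $n_1$ divides $n_2$, and always $8n_2/9\le n_2'\le n_2$. Some restriction on the two laws is necessary. If they are only required to have mean zero, no test of level $\alpha$ has power above $\alpha$ (Bahadur and Savage, 1956).

For a matrix $Q$ with $p$ columns, let
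$$\Omega(Q)=\operatorname{Var}(Q\varepsilon_{11})/n_1+\operatorname{Var}(Q\varepsilon_{21})/n_2'$$
whenever the right side is finite. For $\Psi>0$, let $\mathcal P(k,\Psi)$ be the set of pairs $P=(P_1,P_2)$ in the given sampling model such that
$$\operatorname{tr}\{\Omega(Q)^2\}\le\Psi\quad\text{for some orthogonal projection $Q$ of rank at least $p-k$.} \tag{2.1}$$
The component $(I-Q)\varepsilon_{ij}$ need not have any moments, and it may depend on $Q\varepsilon_{ij}$ in any way. When $\Omega(I)$ exists, (2.1) holds with $\Psi=\Psi_k$, the sum of the squares of all but its $k$ largest eigenvalues.

All parameters may vary with $N$. We use the following conditions as needed.

**(A-iii)** $N\to\infty$, $p/N\to\infty$, $k/N\to\gamma\in[0,1)$, $\log\rho=o(N)$ and
$$(1-\gamma)^2\rho^2/(2\Psi)^{1/2}\to\Delta\in(0,\infty].$$
Under (A-i), $n_1/n_2$ also stays bounded away from $0$ and $\infty$.

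**(A-iv)** $\log p=O(N^{1/6})$.

A shift along an arbitrarily large spike cannot be detected, so its direction must be restricted. We allow either of the following.

**(A-v)** $\delta$ is random and independent of the errors, with $\|\delta\|=\rho$ and $\mathbb E(\delta\delta^T)\preceq C\rho^2I/p$ for a constant $C$.

**(A-vi)** $\delta$ is fixed and $\Omega(\delta^T)\le\rho^2(\Psi/N)^{1/2}/\log^5N$.

Condition (A-v) includes uniform directions, and sparse shifts with uniformly random support and signs. Condition (A-vi) includes every shift orthogonal to the spikes if the remaining eigenvalues are of one order and $p\ge N\log^{11}N$.

### 2.2. Reduction to Labelled Data

Under (A-ii), put $n=N$ and $\Pi=I_n$, and draw independent uniform signs $\xi_1,\dots,\xi_n$. The $j$-th row of $Y$ is $\xi_j$ times the difference between $x_{1j}$ and the mean of the $j$-th block.

Under (A-i), put $n=N-\lceil N^{2/3}\rceil$, $\Pi=I_n-\mathbf 1\mathbf 1^T/n$ and $\pi_i=n_i/N$. Independently for $j=1,\dots,n$, choose population $i$ with probability $\pi_i$ and take its next unused observation. Put $\xi_j=(\pi_2/\pi_1)^{1/2}$ if $i=1$, and $\xi_j=-(\pi_1/\pi_2)^{1/2}$ if $i=2$. Let $Y$ be $\Pi$ times the resulting data matrix. If a sample is exhausted, we accept $H_0$. Under (A-iii) this has probability tending to zero, so in the analysis we may regard both samples as infinite.

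In both cases
$$Y=E+sd^T,\qquad s=\Pi\xi,\qquad d=(n_0/N)^{1/2}\delta,\qquad E=\Pi[e_1,\dots,e_n]^T. \tag{2.2}$$
The $\xi_j$ are i.i.d. with mean zero and variance one. They are uniformly bounded under (A-iii), and they are independent of $(E,d)$. The $e_j$ are independent, and
$$n^{-1}\sum_j\operatorname{Var}(Qe_j)=n_0\,\Omega(Q).$$
We write $G=YY^T$.

## 3. Test Procedure

### 3.1. Spectral Scores

Put
$$r=1+p/n,\qquad B=r^{3/4},\qquad \epsilon=1/\log\{e+\min(n,r)\}.$$
Fix a bandwidth $\eta>0$ and a symmetric $n\times n$ matrix $M$. Let $m(z)=n^{-1}\operatorname{tr}(z-M)^{-1}$, and define real functions $h$ and $q$ by
$$m(t+i\eta)=h(t)-i\pi q(t).$$
Thus $q$ is the spectral distribution of $M$ smoothed by the kernel $K_\eta(t)=\eta/\{\pi(t^2+\eta^2)\}$, and $h$ is its Hilbert transform. With the window $\chi(t)=\min\{1,(2-|t|/(B\eta))_+\}$, define
$$f(x)=2\int\chi(t)h(t)K_\eta(t-x)\,dt,\qquad J=4\int\chi h^2q\,dt,\qquad S_\eta(M)=\eta^2J.$$
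The quantity $J$ is a smoothed form of Voiculescu's (1993) free Fisher information. Hilbert transforms of sample spectra also underlie the shrinkage rules of Ledoit and Wolf (2020) and Robinson and Latimer (2025).

The weight matrix and the statistic are
$$W=\frac{\eta\,\Pi f(M)\Pi}{[2n\max\{S_\eta(M),\epsilon\}]^{1/2}},\qquad T(\xi;M,\eta)=\sum_{i\ne j}W_{ij}\xi_i\xi_j. \tag{3.1}$$

Below, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ denote the operator, Frobenius and nuclear norms. The letters $C$ and $c_0$ denote positive constants that may change from line to line.

**Lemma 1.** *It holds that $|f|\le1/\eta$ and $\operatorname{tr}\{f(M)^2\}\le nJ$. Hence $\|W\|_F^2\le1/2$ and $\|W\|\le(2n\epsilon)^{-1/2}$. For two matrices $M_0$ and $M_1$, put $\omega=\sup_{|t|\le2B\eta}|m_1(t+i\eta)-m_0(t+i\eta)|$. Then*
$$\sup|f_1-f_0|\le2\omega,\qquad |S_\eta(M_1)-S_\eta(M_0)|\le C\eta\omega.$$

We shall see that a local shift raises (3.1) by about $\|d\|^2n^{3/2}(J/2)^{1/2}$. The next lemma bounds $J$ from below. It is a version of the free Cramér–Rao inequality that tolerates a perturbation of proportional rank.

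**Lemma 2.** *Let $M-x_0I=L+F$, where $L$ and $F$ are symmetric, $\operatorname{rank}L\le(1-\nu)n$ and $\|F\|_F^2\le nV$. If $A>0$ and $|x_0|+A\le B\eta$, then*
$$J\ge\frac{256}{27}\,\frac{(\nu A^2-V-2\eta A)_+^3}{A^8}-\frac4{3B\eta^2}. \tag{3.2}$$

For $A^2=4V/\nu$ and $\eta\to0$, the first term tends to $\nu^4/V$. This is the origin of the square in (1.2).

### 3.2. Choice of the Diagonal and the Bandwidth

Without moment conditions, the squared norms on the diagonal of $G$ can dominate its spectrum. Diagonal corrections for this purpose appear in Zhang, Cai and Wu (2022) and Wang (2026). We choose a correction that nearly maximizes $J$. To keep the choice almost independent of $\xi$, we use the exponential mechanism of McSherry and Talwar (2007) and a random threshold.

Let $\mathcal H=\{2^j:|j|\le n\}$. Given $Y$, proceed as follows.

1. Independently for each $\eta\in\mathcal H$, draw a diagonal matrix $D_\eta$ with entries in $[0,B\eta]$, from the density proportional to $\exp\{n^{6/5}S_\eta(G-D)\}$. Put $S_\eta=S_\eta(G-D_\eta)$ and $T_\eta(\xi)=T(\xi;G-D_\eta,\eta)$.
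2. Draw $u$ uniformly from $[\epsilon,2\epsilon]$. Let $\hat\eta$ be the smallest $\eta\in\mathcal H$ such that $S_{\eta'}>u$ for all $\eta'\in\mathcal H$ with $\eta'\ge\eta$. If there is none, put $\hat\eta=2^n$.
3. Put $T(\xi)=\max\{T_{\hat\eta}(\xi),\ \max_{\eta\in\mathcal H}T_\eta(\xi)-\log^2n\}$.

The second term in Step 3 detects shifts that are too large for the selected bandwidth.

Let $\xi'$ be an independent copy of $\xi$. Let $c_\alpha$ be the smallest $c$ for which $P\{T(\xi')>c\}\le\alpha$, conditionally on $Y$, the $D_\eta$ and $u$. We test (1.1) by
$$\text{rejecting }H_0\iff T(\xi)>c_\alpha. \tag{3.3}$$

**Theorem 1.** *Under (A-i) or (A-ii), the test (3.3) has size at most $\alpha$ for all sample sizes, dimensions and error laws.*

## 4. Power for Arbitrarily Spiked Models

Throughout this section, (A-i) or (A-ii) holds.

### 4.1. Power of the Test

**Theorem 2.** *Assume (A-iii), (A-iv), and either (A-v) or (A-vi). For every sequence $P\in\mathcal P(k,\Psi)$, the test (3.3) satisfies*
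$$\liminf_{N\to\infty}\ \mathrm{power}\ \ge\ \Phi(\Delta-z_\alpha).$$

Since the sequence is arbitrary, the bound is uniform over the class.

The test does not depend on $k$. Under (A-v), the bound therefore holds for the $k\le\gamma_0N$ that maximizes $(1-k/N)^2\Psi_k^{-1/2}$, for any fixed $\gamma_0<1$. The choice $k=0$ gives the power function of the Chen–Qin test in the absence of strong spikes. Now let $Q$ remove the spikes of both populations in the model of Aoshima and Yata (2018), and let $n_2'=n_2$. Then $2\operatorname{tr}\{\Omega(Q)^2\}$ is at most the null variance $K_{1*}$ of their statistic with known eigenvectors.

**Remark 2.** The best $k$ can be proportional to $N$. Let (A-i) hold with covariance eigenvalues $j^{-a}$, where $a>1/2$, and let (A-v) hold. The bound is best at $k/N\to(2a-1)/(2a+3)$, and (3.3) detects $\rho^2$ of order $N^{-a-1/2}$. After any fixed number of components is removed, a distance-based statistic still has null standard deviation of order $N^{-1}$.

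### 4.2. Optimality

For a possibly randomized test $\phi$, let $\beta(\phi;P,\delta)$ be its rejection probability, minimized over $\mu_2$. Let $\sigma_\rho$ be the uniform law on the sphere of radius $\rho$. Define
$$\beta_{\rm av}=\sup_\phi\inf_{P\in\mathcal P(k,\Psi)}\int\beta(\phi;P,\delta)\,d\sigma_\rho(\delta),\qquad \beta_{\min}=\sup_\phi\inf_{P,\delta}\beta(\phi;P,\delta).$$
The last infimum is over $P\in\mathcal P(k,\Psi)$ and $\|\delta\|=\rho$ satisfying (A-vi). The suprema are over all tests of level $\alpha$ on $\mathcal P(k,\Psi)$, including tests that know $k$, $\Psi$ and $\rho$.

**Theorem 3.** *Assume (A-iii) with $\Delta<\infty$, and (A-iv). Then*
$$\beta_{\rm av}\to\Phi(\Delta-z_\alpha).$$
*If also $p\ge N\log^{11}N$, then $\beta_{\min}\to\Phi(\Delta-z_\alpha)$. The test (3.3) attains both limits.*

The least favourable law is a contamination model in the spirit of Huber (1964). A fraction $k/N$ of the errors lies in the spiked subspace and is enormous. The remaining errors are spherical normal. One factor $1-k/N$ arises because the contaminated observations carry no information. The other arises because the entire variance allowed by (2.1) is placed on the remaining observations.

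### 4.3. A Version Without Diagonal Correction

We do not know a polynomial-time method for Step 1. That step can be omitted under a weak condition on the norms.

**(A-vii)** For the projection $Q$ in (2.1) and $x_0=n_0\operatorname{tr}\Omega(Q)$, with the $Qe_j$ centred,
$$n^{-1}\sum_j\mathbb E(\|Qe_j\|^2-x_0)^2=o(nn_0^2\Psi).$$

If the $Qe_j$ are identically distributed linear images of independent variables with bounded kurtosis, the left side is $O(n_0^2\Psi)$. The condition then holds with a factor $n$ to spare. The spiked component remains arbitrary.

**Theorem 4.** *If all $D_\eta$ are set to zero, Theorem 1 still holds, and Theorem 2 holds with (A-iv) replaced by (A-vii).*

This version needs one eigendecomposition of $G$, one-dimensional integrals and resampling of the labels.

## 5. Conclusion

For HDLSS data, the power that can be guaranteed depends only on the fraction $k/N$ of spikes and on the sum of squares $\Psi$ of the remaining eigenvalues. A single test attains it for every distribution in the class.

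The results do not cover skewed populations of different shapes, bounded $p/N$, or shifts outside (A-v) and (A-vi). Aoshima and Yata (2018) and Wang (2026) treat some of these cases under moment conditions. Our power statements are asymptotic, and the tuning sequences were chosen for the proofs. It remains open whether (1.2) can be attained in polynomial time without (A-vii).

## Appendix A. Proofs for Section 3

By Jensen's inequality, for $y>0$,
$$|m(t+iy)|\le1/y,\qquad\int|m(t+iy)|^2dt\le\pi/y. \tag{A.1}$$

**Proof of Lemma 1.** The bounds on $f$ and $f_1-f_0$ follow from $|h|\le1/(2\eta)$ and $\int K_\eta=1$. Jensen's inequality gives $f(x)^2\le4\int\chi h^2K_\eta(t-x)\,dt$. Summing over the eigenvalues of $M$ gives $\operatorname{tr}\{f(M)^2\}\le nJ$. Finally,
$$|h_1^2q_1-h_0^2q_0|\le C|m_1-m_0|(|m_0|^2+|m_1|^2),$$
and (A.1) gives the bound for $S_\eta$. ∎

**Proof of Lemma 2.** Since $\operatorname{Im}m^3=\pi^3q^3-3\pi h^2q$, we have
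$$J=\frac{4\pi^2}3\int\chi q^3\,dt-\frac4{3\pi}\operatorname{Im}\int\chi(t)m(t+i\eta)^3\,dt.$$
Put $U(t)=\int_\eta^\infty m(t+iy)^3dy$. Then $U'(t)=i\,m(t+i\eta)^3$, and $\int|U|\le\pi/\eta$ by (A.1). Integration by parts, with $|\chi'|\le1/(B\eta)$, bounds the last term in modulus by $4/(3B\eta^2)$.

Let $g(x)=(A^2-x^2)_+$. As $g(x)+x^2$ is convex,
$$g(x)-\{g(x+y)+g(x-y)\}/2\le\min(y^2,A^2).$$
Integrating against $K_\eta(y)$ gives $K_\eta*g\ge g-2\eta A$.

By the Eckart–Young theorem, at least $\nu n$ eigenvalues of $M-x_0I$ have squares summing to at most $nV$. Therefore
$$\nu A^2-V-2\eta A\le\int q(t)g(t-x_0)\,dt\le\Big(\int\chi q^3\Big)^{1/3}\Big(\frac{3\pi A^4}8\Big)^{2/3}.$$
The second step is Hölder's inequality, using $\int g^{3/2}=3\pi A^4/8$ and $\chi=1$ on the support of $g(\cdot-x_0)$. This proves (3.2). ∎

**Proof of Theorem 1.** Under $H_0$ we have $Y=E$. Hence $\xi$ is independent of $Y$, the $D_\eta$ and $u$, and $T(\xi)$ has the same conditional law as $T(\xi')$. Accepting when a sample is exhausted only lowers the size. ∎

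## Appendix B. Proofs of Theorems 2 and 4

Increasing $\Psi$ preserves all the assumptions, so we may suppose that $\Delta<\infty$. Put
$$\theta=\|d\|^2,\quad\psi=n_0^2\Psi,\quad\tau=(n\psi)^{1/2},\quad G_0=EE^T,\quad v=Ed.$$
By (2.2) and (A-iii),
$$G=G_0+\theta ss^T+sv^T+vs^T,\qquad(1-\gamma)^2\theta n^{3/2}/(\sqrt2\,\tau)\to\Delta. \tag{B.1}$$

Let $\eta_*$ be the smallest point of $\mathcal H$ that is at least $\theta n^{3/2}/\log^3n$. Since $\log\rho=o(N)$, we have $\eta_*\asymp\tau/\log^3n$, and the grid extends beyond $\tau$.

Call $(\eta,D)$ *admissible* if $\eta\ge\eta_*$ and $D$ is diagonal with entries in $[0,B\eta]$. For such $\eta$,
$$w:=n\theta/\eta\le n^{-1/2}\log^3n.$$
Write $M_0=G_0-D$, $M_1=G-D$ and $R=(t+i\eta-M_0)^{-1}$. Subscripts $0$ and $1$ mark quantities computed from $M_0$ and $M_1$.

**Lemma B.1.** *With probability tending to one, there is a diagonal $D^*$ with entries in $[0,r^{5/8}\tau]$ such that $G_0-D^*=L+F$, where*
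$$\operatorname{rank}L\le k+o(n),\qquad\|F\|_F^2\le\{1+o(1)\}n\tau^2.$$
*Under (A-vii), one may take $D^*=x_0I$, and $x_0\le r^{1/2}\tau$.*

*Proof.* We may assume $\mathbb EQe_j=0$. This is automatic under (A-ii). Under (A-i), a common shift of the errors does not change $E$.

For $i\ne j$, put $y_{ij}=(e_i^TQe_j)^2$ and $\bar y_i=\sum_{j\ne i}\mathbb E(y_{ij}\mid e_i)$. By (2.1),
$$\sum_{i\ne j}\mathbb Ey_{ij}\le n^2\psi,\qquad\sum_i\mathbb E\|Qe_i\|^2=nx_0\le n(p\psi)^{1/2}\le nr^{1/2}\tau.$$
Let $K=n^{3/2}\psi$. Call $i$ *bad* if $\bar y_i>K$, or $y_{ij}>K$ for some $j$, or $\|Qe_i\|^2>r^{5/8}\tau$. By Markov's inequality, the expected number of bad indices is at most $2n^{1/2}+nr^{-1/8}=o(n)$.

The sum of $y_{ij}$ over distinct good indices is at most
$$\sum_{i\ne j}y_{ij}\,1\{\max(y_{ij},\bar y_i,\bar y_j)\le K\}.$$
This has mean at most $n^2\psi$. In its Hoeffding decomposition, the linear part has variance at most $4Kn^2\psi$ and the quadratic part at most $2Kn^2\psi$. It is therefore at most $\{1+o_P(1)\}n^2\psi$.

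Let $F_{ij}=e_i^TQe_j$ for distinct good $i,j$, and let $F_{ij}=0$ otherwise. Put $D^*_{ii}=\min(\|Qe_i\|^2,r^{5/8}\tau)$. Then $G_0-D^*-F$ is the sum of three matrices:

- $(e_i^T(I-Q)e_j)_{i,j}$, of rank at most $k$;
- a matrix supported on the bad rows and columns;
- a matrix of rank at most two, due to $\Pi$.

Under (A-vii), take $D^*=x_0I$ and add $\operatorname{diag}(\|Qe_i\|^2-x_0)$ to $F$. This adds $o_P(n^2\psi)$ to $\|F\|_F^2$. ∎

**Lemma B.2.** *There is a deterministic $\zeta=o(\epsilon)$ such that, with probability tending to one,*
$$\eta\|Rv\|^2\le|v^TRv|\le\zeta\theta \tag{B.2}$$
*for all admissible $(\eta,D)$ and all $|t|\le2B\eta$.*

*Proof.* The first inequality holds because $\eta\|Rv\|^2=|\operatorname{Im}v^TRv|$.

Under (A-vi), $\mathbb E\|v\|^2\le\theta\tau/\log^5N$. Hence $|v^TRv|\le\|v\|^2/\eta_*=O_P(\theta/\log^2n)$.

Under (A-v), let $y$ be the projection of $d$ on the row space of $E$. Then $v=Ey$ and $\mathbb E\|y\|^2\le Cn\theta/p$. The vector $x=Rv$ satisfies
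$$x^*Ey=x^*(t+i\eta+D)x-\|E^Tx\|^2.$$
Imaginary parts give $\eta\|x\|^2\le\|E^Tx\|\|y\|$. Real parts then give
$$\|E^Tx\|^2\le3B\eta\|x\|^2+\|E^Tx\|\|y\|\le(3B+1)\|E^Tx\|\|y\|.$$
Thus $|v^TRv|=|y^TE^Tx|\le(3B+1)\|y\|^2=O_P(\theta r^{-1/4})$.

Both $\log^{-2}n$ and $r^{-1/4}$ are $o(\epsilon)$. ∎

**Lemma B.3.** *Fix $(E,d)$ satisfying (B.2) and an admissible $(\eta,D)$. For every label vector $\xi$,*
$$|S_\eta(M_1)-S_\eta(M_0)|\le Cw^{1/2}/n. \tag{B.3}$$
*If $S_\eta(M_0)\ge\epsilon$, then $\|W_1-W_0\|_F=o(1)$ and*
$$T(\xi;M_1,\eta)=T(\xi;M_0,\eta)+\{1+o(1)\}\theta n^{3/2}(J_0/2)^{1/2}+o_P(1). \tag{B.4}$$
*Here the probability refers to $\xi$, and the errors are uniform in $(E,d,\eta,D)$.*

*Proof.* For $|t|\le2B\eta$, put
$$a=s^TRs,\quad b=s^TRv,\quad c=v^TRv,\quad\Gamma=(1-b)^2-a(\theta+c),$$
and let $R_1=(t+i\eta-M_1)^{-1}$. The Woodbury formula applied to (B.1) gives $s^TR_1s=a/\Gamma$ and
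$$R_1-R=\Gamma^{-1}R\{(\theta+c)ss^T+(1-b)(sv^T+vs^T)+avv^T\}R. \tag{B.5}$$

We have $\|s\|^2\le Cn$, $\|Rs\|\le Cn^{1/2}/\eta$ and $|a|\le Cn^{1/2}\|Rs\|$. With (B.2), these give $\theta|a|\le Cw$ and $|b|\le Cw^{1/2}$. Thus $\Gamma=1+O(w^{1/2})$, and (B.5) yields
$$\|R_1-R\|_*\le C(\theta/\eta)^{1/2}\|Rs\|\le Cw^{1/2}/\eta. \tag{B.6}$$
Lemma 1 now gives (B.3) and $\sup|f_1-f_0|\le Cw^{1/2}/(n\eta)$.

For every symmetric $M$,
$$f_0(M)=-\frac2\pi\operatorname{Im}\int\chi(t)h_0(t)(t+i\eta-M)^{-1}dt. \tag{B.7}$$
Moreover,
$$\int h_0^2\le\pi/\eta,\qquad\int\|Rs\|^2\le Cn/\eta,\qquad\int(|a|+n|m_0|)^2\le Cn^2/\eta. \tag{B.8}$$
By (B.6)–(B.8) and the Cauchy–Schwarz inequality, $\|f_0(M_1)-f_0(M_0)\|_*\le Cw^{1/2}/\eta$. Consequently
$$\|f_1(M_1)-f_0(M_0)\|_*\le Cw^{1/2}/\eta.$$
When $S_\eta(M_0)\ge\epsilon$, the two denominators in (3.1) have ratio $1+o(1)$ by (B.3). This proves $\|W_1-W_0\|_F=o(1)$.

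The nuclear norm bound also controls the change in the diagonal terms omitted from (3.1). In addition, $|s^T(f_1-f_0)(M_1)s|\le Cw^{1/2}/\eta$. It therefore remains to evaluate
$$s^T\{f_0(M_1)-f_0(M_0)\}s=-\frac2\pi\operatorname{Im}\int\chi h_0\,(a/\Gamma-a)\,dt. \tag{B.9}$$
Since $1-\Gamma=a\theta+ac+2b-b^2$,
$$|a/\Gamma-a-\theta n^2m_0^2|\le C(|a|+n|m_0|)\{(\zeta+w^{1/2})w+|b|+\theta|a-nm_0|\}.$$

The labels are independent and bounded, and $I-\Pi$ has rank at most one. Hence
$$\mathbb E_\xi|b|^2\le\|Rv\|^2\le w/n,\qquad\mathbb E_\xi|a-nm_0|^2\le C(\|R\|_F^2+\eta^{-2})\le Cn/\eta^2.$$
By (B.8) and the Cauchy–Schwarz inequality, replacing $a/\Gamma-a$ by $\theta n^2m_0^2$ in (B.9) causes an error
$$O\{(\zeta+w^{1/2})wn/\eta\}+O_P\{(nw)^{1/2}/\eta\}.$$

As $\operatorname{Im}m_0^2=-2\pi h_0q_0$, the main term is $\theta n^2J_0\ge\epsilon wn/\eta$. The first error is negligible relative to it, because $\zeta+w^{1/2}=o(\epsilon)$. After division by $(2nJ_0)^{1/2}\ge(2n\epsilon)^{1/2}/\eta$, the second error is $O_P\{(w/\epsilon)^{1/2}\}=o_P(1)$. Finally, $T(\xi;M_0,\eta)=O_P(1)$ by Lemma 1. This proves (B.4). ∎

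**Proof of Theorem 2.** Condition on $(E,d)$ in the events of Lemmas B.1 and B.2.

*Step 1: the critical value.* We use two standard results for $\sum_{i\ne j}W_{ij}\xi_i\xi_j$, where the $\xi_j$ are independent, standardized and uniformly bounded. Its variance is $\sigma^2=2\sum_{i\ne j}W_{ij}^2$.

- It is asymptotically normal after division by $\sigma$ if $\|W\|/\sigma\to0$ (de Jong, 1987).
- If $\|W\|_F\le1$, it exceeds $x\ge1$ in modulus with probability at most $2e^{-c_0x}$. This is the Hanson–Wright inequality (Rudelson and Vershynin, 2013).

By Lemma 1, every matrix (3.1) has $\sigma\le1$ and $\|W\|\le(2n\epsilon)^{-1/2}\to0$. The law of the quadratic form is therefore within Lévy distance $o(1)$ of $N(0,\sigma^2)$, uniformly in $W$. Along subsequences with $\sigma\to0$, this follows from Chebyshev's inequality.

A union bound over $\mathcal H$ shows that $T(\xi')=T_{\hat\eta}(\xi')$ with conditional probability $1-o(1)$. Hence
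$$c_\alpha=\hat\sigma z_\alpha+o(1), \tag{B.10}$$
where $\hat\sigma\le1$ is the conditional standard deviation of $T_{\hat\eta}(\xi')$.

*Step 2: removing the dependence on $\xi$.* Run Steps 1 and 2 of the procedure with $G_0$ in place of $G$, using the same $u$. Denote the results by $D^0_\eta$, $S^0_\eta$ and $\hat\eta^0$.

By (B.3), for each $\xi$, the laws of $(D_\eta)_{\eta\ge\eta_*}$ and $(D^0_\eta)_{\eta\ge\eta_*}$ differ in total variation by at most
$$C\sum_{\eta\in\mathcal H,\ \eta\ge\eta_*}n^{1/5}(n\theta/\eta)^{1/2}\le Cn^{-1/20}\log^{3/2}n\to0.$$
Couple them so that they agree with probability $1-o(1)$. The conditional law of the $D^0_\eta$ does not involve $\xi$, so they are independent of $\xi$.

On this event, (B.3) shows that $u$ lies between $S_\eta$ and $S_\eta^0$ for some $\eta\ge\eta_*$ with probability at most $C/(n\epsilon)\to0$. Thus, with probability tending to one,
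$$\max(\hat\eta,\eta_*)=\tilde\eta:=\max(\hat\eta^0,\eta_*).$$
The pair $(\tilde\eta,D^0_{\tilde\eta})$ is independent of $\xi$.

*Step 3: the information at $\tilde\eta$.* By Lemma 1, changing $D$ by at most $c_0\epsilon^3\eta$ in operator norm changes $S_\eta(G_0-D)$ by at most $\epsilon^3/2$, if $c_0$ is small enough. Comparing with this neighbourhood of a maximizer gives
$$P\Big\{S_\eta^0<\max_DS_\eta(G_0-D)-\epsilon^3\Big\}\le\Big(\frac B{c_0\epsilon^3}\Big)^n\exp(-n^{6/5}\epsilon^3/2).$$
By (A-iv), the sum of these probabilities over $\mathcal H$ tends to zero.

For $\eta\ge\epsilon\tau$ and large $n$, the matrix $D^*$ of Lemma B.1 has entries in $[0,B\eta]$. Apply Lemma 2 to $G_0-D^*$, with $x_0=0$, $\nu=1-\gamma-o(1)$ and $V=\{1+o(1)\}\tau^2$. Take first $A=\max\{2(V/\nu)^{1/2},8\eta/\nu\}$, and then $A=2(V/\nu)^{1/2}$. In both cases $A\le C\eta/\epsilon=o(B\eta)$. Since $1/B=o(\epsilon^3)$, with probability tending to one,
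$$S^0_\eta\ge c_0\min(1,\eta^2/\tau^2)-2\epsilon^3\qquad(\eta\ge\epsilon\tau), \tag{B.11}$$
$$S^0_\eta\ge\{(1-\gamma)^4-o(1)\}\eta^2/\tau^2-2\epsilon^3\qquad(\epsilon\tau\le\eta\le\epsilon^{1/3}\tau). \tag{B.12}$$

By (B.11), $S^0_\eta>2\epsilon$ for all $\eta\ge\epsilon^{1/3}\tau/2$. Hence $\tilde\eta\le\epsilon^{1/3}\tau$ and $S^0_{\tilde\eta}>u\ge\epsilon$.

Put $J_0=S^0_{\tilde\eta}/\tilde\eta^2$. If $\tilde\eta<\epsilon\tau$, then $J_0\ge1/(\epsilon\tau^2)$. Otherwise (B.12) applies. In both cases $J_0\ge\{(1-\gamma)^4-o(1)\}/\tau^2$. By (B.1),
$$\theta n^{3/2}(J_0/2)^{1/2}\ge\Delta-o(1). \tag{B.13}$$

*Step 4: the power.* Condition also on the $D_\eta^0$ and $u$, and apply Lemma B.3 at $(\tilde\eta,D^0_{\tilde\eta})$.

Suppose that $\tilde\eta=\eta_*$. Then the drift in (B.4) is at least $c_0\epsilon^{1/2}\log^3n$, which exceeds a constant multiple of $\log^{5/2}n$. Hence $T(\xi)\ge T_{\eta_*}(\xi)-\log^2n\to\infty$ in probability. By (B.10), the power tends to one.

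Suppose that $\tilde\eta>\eta_*$. Then $\hat\eta=\tilde\eta$ with probability tending to one, and (B.4) and (B.13) give
$$T(\xi)\ge T(\xi;M_0,\tilde\eta)+\Delta-o_P(1).$$
Pass to a subsequence along which the standard deviation of $T(\xi;M_0,\tilde\eta)$ tends to some $\sigma\in[0,1]$. This statistic then converges in law to $N(0,\sigma^2)$. Also $\hat\sigma\to\sigma$ in probability, because $\|W_1-W_0\|_F\to0$. By (B.10), the lower limit of the power is at least $\Phi(\Delta/\sigma-z_\alpha)$, read as $1$ if $\sigma=0$. This is at least $\Phi(\Delta-z_\alpha)$.

The bounds are uniform in the conditioning variables, so averaging completes the proof. ∎

**Proof of Theorem 4.** The proof of Theorem 1 is unchanged. In the proof of Theorem 2, no matrices need to be coupled. Condition (A-iv) was used only in the first display of Step 3, which is no longer needed. For $\eta\ge\epsilon\tau$, we have $x_0\le r^{1/2}\tau=o(B\eta)$. Lemma 2, applied to $G_0$ with centre $x_0$, therefore gives (B.11) and (B.12) directly. The rest is the same. ∎

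## Appendix C. Proof of Theorem 3

The test (3.3) is invariant under a common shift of the two samples. Theorems 1 and 2 therefore give the lower bounds. We prove the upper bounds.

*The error laws.* Put $\kappa=(k-N^{2/3})_+/N$, so that $\kappa\to\gamma$. Define $\sigma>0$ by
$$(1-\kappa)^2\sigma^4(p-k)=n_0^2\Psi.$$
For a $k$-dimensional subspace $\mathcal V$ with projection $I-Q$, and for $\ell>0$, let
$$P_{\mathcal V}=\kappa\,N\{0,\ell^2(I-Q)\}+(1-\kappa)\,N(0,\sigma^2I).$$
Under (A-i), take $P_1=P_2=P_{\mathcal V}$, $\mu_1=\pi_2\delta$ and $\mu_2=-\pi_1\delta$. Under (A-ii), take $P_1=P_{\mathcal V}$ and $\mu_1=\delta$, and let the second sample be identically zero.

In both cases $\Omega(Q)=(1-\kappa)\sigma^2Q/n_0$, so the pair belongs to $\mathcal P(k,\Psi)$. There are $N$ nondegenerate observations, with means $a_j\delta$, where the $a_j$ are known and $\sum a_j^2=n_0$.

*The priors.* Under $H_0$, let $\mathcal V$ be uniform. Under $H_1$, let $\delta\sim\sigma_\rho$. For $\beta_{\rm av}$, let $\mathcal V$ be uniform and independent of $\delta$. For $\beta_{\min}$, let $\mathcal V$ be uniform within $\delta^\perp$. In the latter case $\Omega(\delta^T)=\rho^2\{\Psi/(p-k)\}^{1/2}$, so (A-vi) holds for large $N$. It suffices to bound the power of a level-$\alpha$ test between these mixtures.

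Reveal the set $\mathcal A$ of observations drawn from the first component of $P_{\mathcal V}$. Its law is the same under both hypotheses. By Chebyshev's inequality, $|\mathcal A|\le k$ with probability tending to one, and
$$\sum_{j\notin\mathcal A}a_j^2=(1-\kappa)n_0\{1+o_P(1)\}.$$
Fix such a set $\mathcal A$. Its observations form a matrix $X=\ell Z+a\delta^T$, where $a=(a_j)_{j\in\mathcal A}$. The matrix $ZZ^T$ is Wishart with $k\ge|\mathcal A|$ degrees of freedom, so it has a density. The other observations depend on $(\mathcal V,\delta)$ only through $\delta$.

*The contaminated observations are uninformative.* Let $\ell\to\infty$ with $N$ and $p$ fixed.

For $\beta_{\rm av}$, the matrix $Z$ is independent of $\delta$, and its law is invariant under right rotations. Since $ZZ^T$ has a density, $Z$ has a Lebesgue density. Translation is continuous in $L^1$. Hence the law of $(X,\delta)$ approaches that of $(\ell Z,\delta)$ in total variation.

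For $\beta_{\min}$, the law of $X$ is invariant under right rotations, so it is determined by that of $XX^T=\ell^2ZZ^T+\rho^2aa^T$. It therefore approaches the null law in total variation. Since $X\delta=\rho^2a$, the component of $\delta$ in the row space of $X$ is $\rho^2X^T(XX^T)^{-1}a$, which tends to zero in probability. Given $X$, the other component is uniformly oriented in $\ker X$, by invariance. The law of the remaining observations is continuous in $\delta$ in total variation.

In either case we may thus assume that $X$ has the same law under both hypotheses. Given $(\mathcal A,X)$, the shift is uniform on the sphere of radius $\rho$ in a known subspace of dimension $p'$, where $p-k\le p'\le p$.

*The remaining experiment.* The other observations are independent $N(a_j\delta,\sigma^2I)$ vectors. Their mixture likelihood ratio is increasing in the squared norm of the projection of $\sum_{j\notin\mathcal A}a_jx_j$ on that subspace. After scaling, this statistic is $\chi^2_{p'}$ under $H_0$. Under $H_1$ it is noncentral $\chi^2_{p'}$ with parameter $\lambda=\rho^2\sum_{j\notin\mathcal A}a_j^2/\sigma^2$. By the definition of $\sigma$,
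$$\frac\lambda{(2p')^{1/2}}=\frac{(1-\kappa)^2\rho^2}{(2\Psi)^{1/2}}\{1+o_P(1)\}\to\Delta.$$

The standardized statistic therefore converges to $N(0,1)$ under $H_0$ and to $N(\Delta,1)$ under $H_1$. By the Neyman–Pearson lemma, a test of conditional level $\alpha'$ has conditional power at most $\Phi(\Delta-z_{\alpha'})+o(1)$, uniformly in $\alpha'$. This function of $\alpha'$ is increasing and concave. Averaging over $(\mathcal A,X)$ gives the bound $\Phi(\Delta-z_\alpha)+o(1)$. ∎
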